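\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm}

\newcommand{\eps}{\varepsilon}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\renewenvironment{proof}[1][] {\smallskip \noindent {\bf Proof#1:} }{\hspace*{\fill}$\square$\medskip\par}
\def\P{\mathbb{P}}
\newcommand{\pr}[1]{\P\left(#1\right)}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\d{\mathrm{d}}

\begin{document}
\title{Short Proofs of the Small Deviation Theorems\\ for Iterated Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give elementary proofs of the theorems of Aurzada and Lifshits on the small deviations
of an iterated process $X\circ Y$. The weak asymptotics follows from two inclusions of
events. The strong asymptotics follows from one application of Markov's inequality to the
exit times of $X$, with no Tauberian theorem. For a stable inner process with jumps, an
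integral over $\R^n$ replaces the entropy estimates.
\end{abstract}

\section{Introduction}

Let $X$ and $Y$ be independent real-valued processes and write
$\|f\|:=\sup_{t\in[0,1]}|f(t)|$. The subject of this note is the rate at which
\[
p(\eps):=\pr{\|X\circ Y\|\le\eps}=\pr{\sup_{t\in[0,1]}|X(Y(t))|\le\eps}
\]
tends to zero as $\eps\to0$. Aurzada and Lifshits \cite{AL} expressed this rate through
the small deviation rates of $X$ and $Y$. Our aims are
\begin{itemize}
\item to prove their main results, Theorems~1 and~4 of \cite{AL}, with the exact constant
and all one-sided versions, without appeal to any external result;
\item to apply the same argument to fractional Brownian motion with dependent wings
(Theorem~11 of \cite{AL}); and
\item to give a short proof of their result on iterated stable processes, where $Y$ has
jumps (Theorem~15 of \cite{AL}).
\end{itemize}
Numbers of statements in \cite{AL} refer to the arXiv version of June 2008.

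The case of two Brownian motions was solved in \cite{HPS}; see also \cite{KL}. The general
proof in \cite{AL} compares $p(\eps)$ with a Laplace transform of the range of $Y$ and
evaluates the transform by de Bruijn's Tauberian theorem \cite[Theorem~4.12.9]{BGT}. The
same route is taken for monotone inner processes in \cite{DM}. For dependent wings,
\cite{AL} also needs a Gaussian correlation inequality and the FKG inequality. For jumps it
needs a large deviation bound for the covering numbers of $Y([0,1])$. None of these tools
is used below.

Several of our devices have appeared before. Cutting the inner process at a single level
was used by Frolov for a nonnegative time change with slowly varying rate
\cite[proof of Theorem~3]{Frolov}. The description of iterated Brownian motion through the
two exit times of the outer process is due to DeBlassie \cite{DeB}, see also \cite{Nane2};
there one integrates against the densities of these times. We need only their exponential
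moments, which we combine as in the familiar proof that a product of sub-Gaussian variables
is sub-exponential. Our lower bounds are the usual restriction to a favourable event, as in
\cite{DM, Frolov}. Further credits are given where they apply.

Section~\ref{sec:general} states the main theorems, and Section~\ref{sec:proofs} contains
their complete proofs. Sections~\ref{sec:fbm} and~\ref{sec:stable} deal with fractional
Brownian motion and with stable processes. Section~\ref{sec:remarks} has some closing remarks.

\section{General results}\label{sec:general}

The relations $f\preceq g$ and $f\lesssim g$ stand for $\limsup f/g<\infty$ and
$\limsup f/g\le1$, and $\succeq$, $\gtrsim$ are their reverses. We write $f\approx g$ when
both $\preceq$ and $\succeq$ hold, and $f\sim g$ when $f/g\to1$. As usual, we take versions
of the processes for which the suprema below are measurable, and for which the laws of
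suprema over intervals are determined by the finite-dimensional distributions.

The setting is that of \cite{AL}:
\begin{itemize}
\item $X(0)=Y(0)=0$, and $X$ and $Y$ are independent.
\item $X$ is {\it two-sided}: its wings $(X(t))_{t\ge0}$ and $(X(-t))_{t\ge0}$ are
independent and have the same law.
\item $X$ is $H$-self-similar, $H>0$: for each $c>0$, the processes $X(c\,\cdot)$ and
$c^HX$ have the same law.
\item $Y$ has a continuous modification, which is the one we work with.
\end{itemize}
Put
\[
M:=\sup_{t\in[0,1]}Y(t),\qquad N:=\inf_{t\in[0,1]}Y(t),\qquad
R:=M+|N|=\sup_{s,t\in[0,1]}|Y(s)-Y(t)|.
\]

The first theorem gives the order of $-\log p(\eps)$.

\begin{thm}[{\cite[Theorem 1]{AL}}]\label{thm:weak}
Let $\theta,\tau>0$. If
\[
-\log\pr{\|X\|\le\eps}\approx\eps^{-\theta}\qquad\text{and}\qquad
-\log\pr{\|Y\|\le\eps}\approx\eps^{-\tau},
\]
then
\[
-\log p(\eps)\approx\eps^{-1/(1/\theta+H/\tau)}.
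\]
The same is true with $\preceq$ throughout, or with $\succeq$ throughout. The version with
$\preceq$ does not require continuity of $Y$.
\end{thm}

The second theorem identifies the constant.

\begin{thm}[{\cite[Theorem 4]{AL}}]\label{thm:strong}
Let $k,\kappa,\tau>0$ and $\theta=1/H$. If
\[
-\log\pr{\|X\|\le\eps}\sim k\eps^{-\theta}\qquad\text{and}\qquad
-\log\pr{R\le\eps}\sim\kappa\eps^{-\tau},
\]
then
\begin{equation}\label{e:strong}
-\log p(\eps)\sim(1+\tau)\,\tau^{-\tau/(1+\tau)}\,\kappa^{1/(1+\tau)}\,
\bigl(k\eps^{-\theta}\bigr)^{\tau/(1+\tau)}.
\end{equation}
The same is true with $\lesssim$ throughout, or with $\gtrsim$ throughout. The version with
$\lesssim$ does not require continuity of $Y$.
\end{thm}

\section{Proofs of the general results}\label{sec:proofs}

Write $\varphi(\eps):=\pr{\|X\|\le\eps}$.

\begin{proof}[ of Theorem~\ref{thm:weak}]
For $r>0$ let $B:=\{\|Y\|\le r\}$ and $A_\pm:=\{\sup_{0\le s\le r}|X(\pm s)|\le\eps\}$. Then
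\[
B\cap A_+\cap A_-\ \subseteq\ \{\|X\circ Y\|\le\eps\}\ \subseteq\ B\cup A_+\cup A_- .
\]
The first inclusion holds for any $Y$. The second holds because a continuous path that
starts at $0$ and leaves $[-r,r]$ covers $[0,r]$ or $[-r,0]$. By independence and
self-similarity,
\begin{equation}\label{e:sandwich}
\P(B)\,\varphi(\eps r^{-H})^2\ \le\ p(\eps)\ \le\ \P(B)+2\varphi(\eps r^{-H}).
\end{equation}
Take $r=\eps^{\theta/(\tau+H\theta)}$. Then $r$ and $\eps r^{-H}$ tend to zero, and
\[
r^{-\tau}=(\eps r^{-H})^{-\theta}=\eps^{-1/(1/\theta+H/\tau)}.
\]
So the left half of (\ref{e:sandwich}) gives the version with $\preceq$, and the right half
gives the version with $\succeq$.
\end{proof}

\begin{proof}[ of Theorem~\ref{thm:strong}]
Let $\lambda:=\eps^{-\theta}$. The process $Z(s):=X(s/\lambda)/\eps$ has the law of $X$, and
$p(\eps)$ is the probability that $|Z|\le1$ on $\lambda Y([0,1])$. The function
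$q(t):=\P(\sup_{[0,t]}|Z|\le1)$ equals $\varphi(t^{-H})$ for $t>0$. Hence the hypothesis on
$X$ reads $-\log q(t)\sim kt$ as $t\to\infty$, and likewise for $\lesssim$ and $\gtrsim$.
For $a,b>0$, differentiation gives
\[
G(a,b):=\min_{r>0}\,(a\lambda r+br^{-\tau})
=(1+\tau)\,\tau^{-\tau/(1+\tau)}\,b^{1/(1+\tau)}\,(a\lambda)^{\tau/(1+\tau)},
\]
and the minimizer tends to zero with $\eps$. The right side of (\ref{e:strong}) is
$G(k,\kappa)$.

\smallskip
{\it The version with $\gtrsim$.} Fix $0<a<k$ and $0<b<\kappa$. Let $T_\pm$ be the least
integer $n$ with $\sup_{0\le s\le n}|Z(\pm s)|>1$. The law of $T_\pm$ does not depend on
$\eps$, since $\P(T_\pm>n)=q(n)$. Also $\P(R^{-\tau}\ge u)=\P(R\le u^{-1/\tau})$. By the
hypotheses, the tails of $T_\pm$ and $R^{-\tau}$ thus decay exponentially with rates at
least $k$ and $\kappa$, so $\E e^{aT_\pm}$ and $\E e^{bR^{-\tau}}$ are finite.

If $\|X\circ Y\|\le\eps$, then $|Z|\le1$ on $[\lambda N,\lambda M]$ by continuity of $Y$.
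Hence $\lambda R\le T_++T_-$, and therefore $a(T_++T_-)+bR^{-\tau}\ge G(a,b)$. Markov's
inequality and independence give
\[
p(\eps)\ \le\ e^{-G(a,b)}\ \E e^{a(T_++T_-)}\ \E e^{bR^{-\tau}}\ =\ \mathrm{const}\cdot e^{-G(a,b)}.
\]
Thus $-\log p(\eps)\gtrsim G(a,b)$. Let $a\uparrow k$ and $b\uparrow\kappa$.

\smallskip
{\it The version with $\lesssim$.} Fix $a>k$ and $b>\kappa$. For some $t_0$ we have
$q(t)\ge q(t+t_0)\ge e^{-a(t+t_0)}$ for all $t\ge0$. Let $r$ be the minimizer in $G(a,b)$.
Since $Y([0,1])\subseteq[N,M]$ for any $Y$, we get for small $\eps$
\[
p(\eps)\ \ge\ \E\bigl[\,q(\lambda|N|)\,q(\lambda M);\ R\le r\,\bigr]
\ \ge\ e^{-2at_0-a\lambda r}\,\pr{R\le r}\ \ge\ e^{-2at_0-G(a,b)}.
\]
Thus $-\log p(\eps)\lesssim G(a,b)$. Let $a\downarrow k$ and $b\downarrow\kappa$.
\end{proof}

\section{The example of fractional Brownian motion}\label{sec:fbm}

In this section $X$ is the continuous centered Gaussian process on $\R$ with $X(0)=0$ and
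$\E(X(t)-X(s))^2=|t-s|^{2H}$, $0<H<1$. Its wings are dependent unless $H=1/2$. By
\cite{LL}, $-\log\varphi(\eps)\sim c(H)\eps^{-1/H}$ for a constant $c(H)\in(0,\infty)$.

\begin{thm}[{\cite[Theorem 11]{AL}}]\label{thm:fbm}
Let $Y$ be continuous and independent of $X$, with $Y(0)=0$ and
$-\log\pr{R\le\eps}\sim\kappa\eps^{-\tau}$, where $\kappa,\tau>0$. Then $(\ref{e:strong})$
holds with $k=c(H)$ and $\theta=1/H$.
\end{thm}

Write $\|f\|_J:=\sup_J|f|$. We use Anderson's inequality \cite{And}: for a continuous
centered Gaussian process $W$ on a compact interval $J$ and any $c\in\R$, $x>0$, one has
$\P(\|W+c\|_J\le x)\le\P(\|W\|_J\le x)$. It is combined with a finite net, an idea that
\cite[Lemma~7]{AL} applies to the inner process.

\begin{proof}
Let $J$ and $I=s+J$ be compact intervals containing $0$, so that $s\in I$. The process
$W:=X(s+\cdot)-X(s)$ has the law of $X$. Cut $[-1,1]$ into $m$ equal parts. If
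$\|X\|_I\le1$, then $X(s)$ is within $1/m$ of one of the $m$ midpoints $c$, and so
$\|W+c\|_J\le1+1/m$. Anderson's inequality gives
\[
\pr{\|X\|_I\le1}\le m\,\pr{\|X\|_J\le1+1/m}.
\]
Let $Q(u,v):=\P(\|X\|_{[-u,v]}\le1)$ and $h:=(1+1/m)^{1/H}$. Apply the last bound with
$I=[0,h(u+v)]$, $J=[-hu,hv]$, and again with $I=[-u,v]$, $J=[0,u+v]$. By self-similarity,
\[
m^{-1}q\bigl(h(u+v)\bigr)\le Q(u,v)\le m\,q\bigl((u+v)/h\bigr),\qquad u,v\ge0.
\]
Since $h\to1$ as $m\to\infty$, for any $a_1<k<a_2$ there is $C$ such that
\begin{equation}\label{e:Q}
C^{-1}e^{-a_2(u+v)}\le Q(u,v)\le Ce^{-a_1(u+v)},\qquad u,v\ge0.
\end{equation}
The proof of Theorem~\ref{thm:strong} used the independence of the wings in two places.
The first was the finiteness of $\E e^{a(T_++T_-)}$ for $a<k$. This expectation is at most
$\sum_{i,j\ge0}e^{a(i+j+2)}Q(i,j)$, which is finite by (\ref{e:Q}) with $a_1>a$. The second
was the product $q(\lambda|N|)\,q(\lambda M)$. It is now replaced by
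$Q(\lambda|N|,\lambda M)\ge C^{-1}e^{-a\lambda R}$ for $a>k$. The rest is unchanged.
\end{proof}

\section{The example of stable processes}\label{sec:stable}

\subsection{Statement}

If $Y$ jumps, its range has holes, and the upper bounds for $p(\eps)$ in
Section~\ref{sec:proofs} no longer apply. This was pointed out in \cite{AL} in connection
with the $\alpha$-time Brownian motion of \cite{Nane}. Call a L\'evy process $L$
{\it non-monotone} if neither $L$ nor $-L$ has nondecreasing paths.

\begin{thm}[{\cite[Theorem 15]{AL}}]\label{thm:stable}
Let $0<\alpha,\beta\le2$. Let $X$ be a two-sided strictly $\beta$-stable L\'evy process and
$Y$ an independent strictly $\alpha$-stable L\'evy process, both non-monotone on
$[0,\infty)$. Then
\[
-\log p(\eps)\approx\eps^{-\alpha\beta/(1+\alpha)}.
\]
\end{thm}

The case $\beta=2$ is Theorem~14 of \cite{AL}.

\begin{rem}
The statement in \cite{AL} explicitly excludes only the case where $Y$ is a subordinator.
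The case of $-Y$ is equivalent to it, since $X(-\,\cdot)$ has the law of $X$. The condition
on $X$ is used implicitly there and cannot be omitted. If the wings of $X$ are
$\beta$-stable subordinators, $\beta<1$, then $-\log\varphi(\eps)\approx\eps^{-\beta/(1-\beta)}$.
For a Brownian motion $Y$, Theorem~\ref{thm:weak} then gives the exponent $2\beta/(3-2\beta)$
rather than $2\beta/3$.
\end{rem}

We use two classical facts about a non-monotone strictly $\gamma$-stable L\'evy process $L$.
First, $-\log\P(\|L\|\le\eps)\approx\eps^{-\gamma}$
\cite[Chapter~VIII, Proposition~3]{Bertoin}. Second, $L(1)$ has a bounded density, because
its characteristic function has modulus $e^{-c|u|^\gamma}$ with $c>0$.

\subsection{Proof of Theorem~\ref{thm:stable}}

As in \cite{AL}, the relation $\preceq$ follows from the first fact and
Theorem~\ref{thm:weak}, with $H=1/\beta$, $\theta=\beta$, $\tau=\alpha$.

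For the relation $\succeq$ we observe $Y$ at $n$ times only. We then bound the probability
for $X$ by a product over gaps, as in \cite[Proposition~17]{AL} and \cite{LZ}, and
integrate it over all orderings, as in moment estimates for local times \cite{Berman}. The
product itself is not integrable if $\beta\ge1$, but its cube always is.

Let $F(y):=\P(\max_{i\le n}|X(y_i)|\le\eps)$ for $y\in\R^n$, and let $D$ bound the density
of $Y(1)$. The vector $\mathbf Y:=(Y(1/n),Y(2/n),\dots,Y(1))$ has independent increments,
so its density is at most $(Dn^{1/\alpha})^n$. By Jensen's inequality,
\begin{equation}\label{e:jensen}
p(\eps)^3\le\bigl(\E F(\mathbf Y)\bigr)^3\le\E\bigl[F(\mathbf Y)^3\bigr]
\le(Dn^{1/\alpha})^n\int_{\R^n}F(y)^3\,\d y .
\end{equation}
Put $0,y_1,\dots,y_n$ in increasing order and let $g_1,\dots,g_n$ be the lengths of the
gaps. No gap crosses the origin, so the increments of $X$ over the gaps are independent,
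and their moduli are distributed as $|X(g_i)|$. On the event defining $F(y)$, each modulus
is at most $2\eps$. Therefore
\[
F(y)\le\prod_{i=1}^n w(g_i/\eps^\beta),\qquad\text{where}\quad
w(u):=\pr{|X(u)|\le2}\le\min\{1,\,Cu^{-1/\beta}\}.
\]
Since $3/\beta>1$, the integral $A:=\int_0^\infty w(u)^3\,\d u$ is finite.

There are $(n+1)!\le(2n)^n$ orderings. On the region of $\R^n$ given by any one of them,
$y\mapsto g$ is a linear bijection onto $(0,\infty)^n$. It preserves volume, since it and
its inverse have integer matrices. Hence $\int F^3\le(2nA\eps^\beta)^n$, and
(\ref{e:jensen}) becomes
\[
p(\eps)^3\le\bigl(2AD\,n^{1+1/\alpha}\,\eps^\beta\bigr)^n .
\]
For small $\eps$, the choice $n=\lfloor(2eAD\,\eps^\beta)^{-\alpha/(1+\alpha)}\rfloor$ gives
$p(\eps)\le e^{-n/3}$, which is the relation $\succeq$. \hspace*{\fill}$\square$

\section{Some further remarks}\label{sec:remarks}

\paragraph{1) Independence.} The right half of (\ref{e:sandwich}) is a union bound. So the
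version of Theorem~\ref{thm:weak} with $\succeq$ remains true under arbitrary dependence
between $Y$ and the two wings of $X$.

\paragraph{2) The constant in the presence of jumps.} Like \cite{AL}, we obtain only the
order in Theorem~\ref{thm:stable}. The argument of Section~\ref{sec:stable} loses constant
factors in the exponent and does not decide whether a small deviation constant exists.

\begin{thebibliography}{99}

\bibitem{And} T.~W. Anderson, The integral of a symmetric unimodal function over a
symmetric convex set and some probability inequalities, {\it Proc. Amer. Math. Soc.}
{\bf 6} (1955), 170--176.

\bibitem{AL} F.~Aurzada and M.~Lifshits, On the small deviation problem for some iterated
processes, {\it Electron. J. Probab.} {\bf 14} (2009); arXiv:0806.2559.

\bibitem{Berman} S.~M. Berman, Local nondeterminism and local times of Gaussian processes,
{\it Indiana Univ. Math. J.} {\bf 23} (1973), 69--94.

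\bibitem{Bertoin} J.~Bertoin, {\it L\'evy Processes}, Cambridge University Press, 1996.

\bibitem{BGT} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels, {\it Regular Variation},
Cambridge University Press, 1987.

\bibitem{DeB} R.~D. DeBlassie, Iterated Brownian motion in an open set,
{\it Ann. Appl. Probab.} {\bf 14} (2004), 1529--1558.

\bibitem{DM} D.~Dobbs and T.~Melcher, Small deviations for time-changed Brownian motions
and applications to second-order chaos, arXiv:1309.0705.

\bibitem{Frolov} A.~N. Frolov, Small deviations of iterated processes in space of
trajectories, arXiv:1208.6148.

\bibitem{HPS} Y.~Hu, D.~Pierre-Loti-Viaud and Z.~Shi, Laws of the iterated logarithm for
iterated Wiener processes, {\it J. Theoret. Probab.} {\bf 8} (1995), 303--319.

\bibitem{KL} D.~Khoshnevisan and T.~M. Lewis, Chung's law of the iterated logarithm for
iterated Brownian motion, {\it Ann. Inst. H. Poincar\'e Probab. Statist.} {\bf 32} (1996),
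349--359.

\bibitem{LL} W.~V. Li and W.~Linde, Existence of small ball constants for fractional
Brownian motions, {\it C. R. Acad. Sci. Paris S\'er. I Math.} {\bf 326} (1998), 1329--1334.

\bibitem{LZ} W.~Linde and P.~Zipfel, Small deviation of subordinated processes over compact
sets, {\it Probab. Math. Statist.} {\bf 28} (2008), 281--304.

\bibitem{Nane} E.~Nane, Laws of the iterated logarithm for $\alpha$-time Brownian motion,
{\it Electron. J. Probab.} {\bf 11} (2006), 434--459.

\bibitem{Nane2} E.~Nane, Lifetime asymptotics of iterated Brownian motion in $\R^n$,
{\it ESAIM Probab. Stat.} {\bf 11} (2007), 147--160.

\end{thebibliography}
\end{document}
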